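\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\bq}{\boldsymbol{\phi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathrm{d}}
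\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\intT}[1]{\int_{\Td} #1 \dx}
\newcommand{\intQ}[1]{\int_{Q_\tau} #1 \dx\dt}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}

\title{Two phase flows of viscous fluids by a single approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the three theorems of Feireisl and Novotn\'y on the existence of
dissipative varifold solutions for two phase viscous flows, with some amendments to the printed
statements. The approximate solutions are obtained by alternating a finite dimensional convex
minimization with transport along a smooth flow. Nothing is regularized, no fixed point theorem
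is used, and there is only one limit passage.
\end{abstract}

\section{Introduction}

Two immiscible fluids fill the flat torus $\Td$, $d=2,3$. The unknowns are the indicator function
$\chi$ of the first fluid, the density $\vr$, and the velocity $\vu$. Formally, they obey
\begin{equation} \label{i1}
\begin{gathered}
\partial_t \chi + \vu \cdot \Grad \chi = 0, \qquad \partial_t \vr + \Div (\vr \vu) = 0,\\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p(\chi,\vr) = \Div \mathbb{S} - \kappa\, \delta V,
\qquad \mathbb{S} \in \partial F(\chi, \Ds \vu).
\end{gathered}
\end{equation}
Here $\Ds \vu$ is the symmetric gradient, $\kappa \geq 0$ is the surface tension, and $\delta V$ is the
first variation of the area of the interface. Each fluid has its own pressure $p_i$ and its own convex
dissipation potential $F_i$, which may take the value $\infty$. For any such pair $b_1, b_2$ we write
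\[
b(\chi, \cdot) = \chi b_1 + (1-\chi) b_2, \qquad 0 \cdot \infty = 0 .
\]

\subsection{Varifold solutions}

Varifolds were brought into this subject by Plotnikov \cite{Plot} and Abels \cite{Abels}, who treated
incompressible fluids; see Lasarzik \cite{Las} for a recent reformulation. Feireisl and Novotn\'y \cite{FN}
merged the balances of momentum and energy into one inequality. They obtained global solutions of
that inequality for incompressible fluids, and for compressible fluids whose potentials keep $\Div \vu$ bounded.

The proof in \cite{FN} adapts the scheme of \cite{AFN}. It combines a Galerkin method, solved by a fixed point
argument, with a Moreau--Yosida regularization of $F_i$, a hyperviscosity, and a smoothing of the initial
interface. Three limits are taken in succession. For a nonlinear pressure, the proof also imports a computation
with Steklov averages from Feireisl, Liao and M\'alek \cite{FLM}.

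Our starting point is that the inequality of \cite{FN} has the form of the optimality condition for an implicit
time step. At each node of a time grid we minimize, over trigonometric polynomials, a functional containing the original
potentials. We then move $\chi$ and $\vr$ with the flow of the minimizer. The minimizer exists however singular $F_i$
are, and it satisfies the bound on the divergence exactly. The impulse applied at a node is the integral of the true
force over the preceding step, which makes the errors telescope. The resulting discrete inequality
(Lemma \ref{L1}) supplies the estimates, the compactness in time, and the limit inequality for all three theorems.

Several ingredients are borrowed. Minimization combined with transport along a flow appears in
Gigli and Mosconi \cite{GM} and in Bene\v sov\'a, Kampschulte and Schwarzacher \cite{BKS}. Our compactness argument for the velocity
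is in the spirit of Rossi and Savar\'e \cite{RS}. Partial densities are a standard device for mixtures, see \cite{NP}.
The exponential averaging that replaces the Steklov averages goes back to J.-L.~Lions \cite{Lions} and Landes \cite{Landes}.
The Gronwall argument for the pressure is that of \cite{FLM, FN}, with a convexity condition of the type used in \cite{AFN}.
Apart from textbook analysis, we quote only the first variation of perimeter and the commutator lemma of DiPerna and Lions.

The statements in \cite{FN} cannot be taken quite literally. Remarks \ref{R1} and \ref{R2} list our amendments and
say what is not proved here.

\section{Weak formulation}

We fix $T>0$ and write $Q_\tau = (0,\tau) \times \Td$, $Q = Q_T$. The space $H$ is $L^2(\Td; R^d)$ for compressible
fluids and its solenoidal subspace for incompressible ones.

\subsection{Varifolds and energy}

A varifold is a measure $V \in \mathcal{M}^+(\Td \times S^{d-1})$, and
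\[
\langle \delta V, \bq \rangle = \int_{\Td \times S^{d-1}} (\mathbb{I} - z \otimes z) : \Grad \bq(x) \, \D V(x,z).
\]
Let $P_i$ solve $\vr P_i' - P_i = p_i$. This determines $P_i$ up to a multiple of $\vr$, which plays no role because
the mass of each fluid is conserved. As $P_i'' = p_i'/\vr$, the function $P_i$ is convex when $p_i$ is nondecreasing.
The potential energy and the associated force are
\[
U = \intT{P(\chi,\vr)} + \kappa \| \Grad \chi \|_{\mathcal{M}}, \qquad
\langle \vf, \bq \rangle = \intT{p(\chi,\vr) \Div \bq} - \kappa \langle \delta V, \bq \rangle .
\]
If $\kappa = 0$ we omit the terms containing $\kappa$ and put $V=0$. For incompressible fluids we put $p_i = P_i = 0$.

\subsection{Dissipative varifold solutions}

The data are $\chi_0$, $\vr_0$ and $\vm_0 = \vr_0 \vu_0$. Evaluation at the time $0-$ means evaluation at
the data, with test functions taken at $t=0$. We call $\bp \in C^1(\Ov Q; R^d)$ \emph{admissible} if
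$\bp(t) \in H$ for all $t$ and $F_1(\Ds \bp) + F_2(\Ds \bp) \in L^1(Q)$.

\begin{Definition}[{\bf dissipative varifold solution}, \cite{FN}] \label{D1}
Such a solution of \eqref{i1} is a quadruple $(\chi, \vr, \vu, V)$ with the following properties.
\begin{itemize}
\item {\bf Regularity.} The functions $\chi, \vr \in C([0,T]; L^1(\Td))$ attain their initial data,
$\chi \in \{0,1\}$, and $\vr$ lies between two positive constants. The velocity is a bounded map $[0,T] \to H$ and belongs
to $L^\alpha(0,T; W^{1,\alpha})$ for some $\alpha > 1$. Moreover,
$V \in L^\infty_{{\rm weak}-(*)}(0,T; \mathcal{M}^+(\Td \times S^{d-1}))$.
\item {\bf Transport and mass.} For $0 \le \tau \le T$ and $\psi \in C^1(\Ov Q)$,
\begin{align}
\Big[ \intT{\chi \psi} \Big]_0^\tau &= \intQ{ \chi \big( \partial_t \psi + \vu \cdot \Grad \psi + \psi \Div \vu \big) }, \label{d1}\\
\Big[ \intT{\vr \psi} \Big]_0^\tau &= \intQ{ \vr \big( \partial_t \psi + \vu \cdot \Grad \psi \big) }. \label{d2}
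\end{align}
\item {\bf Momentum and energy.} For $0 \le \tau \le T$ and admissible $\bp$,
\begin{equation} \label{d3}
\begin{split}
&\Big[ \intT{ \Big( \frac12 \vr |\vu|^2 - \vr \vu \cdot \bp \Big) } + U \Big]_{0-}^\tau
+ \intQ{ \big( \vr \vu \cdot \partial_t \bp + \vr \vu \otimes \vu : \Grad \bp \big) } \\
&\qquad + \int_0^\tau \langle \vf, \bp \rangle \dt
\leq \intQ{ \big( F(\chi, \Ds \bp) - F(\chi, \Ds \vu) \big) }.
\end{split}
\end{equation}
\item {\bf Compatibility.} If $\kappa > 0$, then $\chi \in L^\infty_{{\rm weak}-(*)}(0,T; BV(\Td))$ and, for a.a. $t$
and all continuous $\bq$,
\begin{equation} \label{d4}
\int_{\Td \times S^{d-1}} \bq \cdot z \, \D V(t) + \int_{\Td} \bq \cdot \D \Grad \chi(t) = 0 .
\end{equation}
\end{itemize}
\end{Definition}

It is convenient to complete the square in \eqref{d3}. Put
\[
\cE(t|\bp) = \frac12 \intT{\vr |\vu - \bp|^2} + U, \qquad
\cR(t|\bp) = \intT{ \vr (\vu - \bp) \cdot (\partial_t \bp + \vu \cdot \Grad \bp) } + \langle \vf, \bp \rangle .
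\]
By \eqref{d2} with $\psi = \frac12 |\bp|^2$, inequality \eqref{d3} says that
\begin{equation} \label{d5}
\mathcal{I}(\tau|\bp) := \big[ \cE(\cdot|\bp) \big]_{0-}^\tau + \int_0^\tau \cR(t|\bp) \dt
+ \intQ{ \big( F(\chi, \Ds \vu) - F(\chi, \Ds \bp) \big) } \leq 0 .
\end{equation}

\begin{Remark} \label{R1}
We depart from the letter of \cite[Definition 2.1]{FN} in two places.

(a) The term $\kappa \langle \delta V, \bp \rangle$ is printed there with the opposite sign. Ours is the sign consistent
with the energy $U$, see \eqref{b3}.

(b) The condition $\vr \vu \in C([0,T]; L^2)$ is listed there, but the proof gives only bounded variation in time of
$\intT{\vr \vu \cdot \bq}$. The condition cannot hold together with $\vr\vu(0) = \vm_0$ for arbitrary $\vm_0 \in L^2$, since
$\vu_0$ would inherit the bound on $\Div \vu$. We therefore let $\vm_0$ enter through \eqref{d3}. We prove the
continuity in Theorem \ref{T1}. In Theorems \ref{T2} and \ref{T3} we obtain bounded variation, for trigonometric
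polynomials $\bq \in H$, and do not claim continuity.
\end{Remark}

\section{Hypotheses and main results}

For $i=1,2$, the potentials $F_i : R^{d \times d}_{\rm sym} \to [0,\infty]$ are convex and lower semicontinuous, and
\begin{gather}
F_i(0) = 0, \qquad 0 \in \cO := {\rm int} \big( {\rm Dom}\, F_1 \cap {\rm Dom}\, F_2 \big), \label{H1}\\
F_i(\DD) \geq c \Big| \DD - \frac1d (\tr \DD) \mathbb{I} \Big|^\alpha - C \quad \mbox{with } c>0,\ \alpha > \frac{2d}{d+2}, \label{H2}\\
F_i(\DD) = \infty \quad \mbox{if } |\tr \DD| > \Ov d. \label{H3}
\end{gather}
For incompressible fluids, $F_i$ are given on traceless matrices and extended by $\infty$. Then $\Ov d = 0$, and the interior in
\eqref{H1} is taken among traceless matrices. In either case $F_i$ are continuous on $\cO$. The data satisfy
\begin{equation} \label{H4}
\chi_0 = 1_{\Omega_0},\ \Omega_0 \mbox{ a Lipschitz domain}, \qquad
0 < \underline{\vr} \leq \vr_0 \leq \Ov{\vr}, \qquad \vm_0 \in L^2(\Td; R^d).
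\end{equation}
We write $I = [\vr_*, \vr^*] = [\underline{\vr} e^{-\Ov d T}, \Ov{\vr} e^{\Ov d T}]$, and we let $\cK$ be the $L^2$ closure
of the convex set of time independent admissible functions.

The following results correspond to \cite[Theorems 3.1--3.3]{FN}.

\begin{Theorem}[{\bf Compressible fluids, no surface tension}] \label{T1}
Let $\kappa = 0$. Assume \eqref{H1}--\eqref{H4}, with $\alpha \geq 2$ if $d=2$ and $\alpha \geq \frac{11}{5}$ if $d=3$,
and let
\begin{equation} \label{H5}
K^{-1} F_1 - K \leq F_2 \leq K (F_1 + 1) \quad \mbox{for some } K > 0.
\end{equation}
Let $p_i \in C^1(0,\infty)$ be nondecreasing, and suppose that one of the following holds:
\begin{itemize}
\item[{\rm (A)}] for some $\Lambda > 0$, the functions $\Lambda P_i \pm p_i$, $i=1,2$, are convex on $I$;
\item[{\rm (B)}] for some $\nu > 0$, the functions $F_i(\DD) - \nu (\tr \DD)^2$, $i=1,2$, are convex.
\end{itemize}
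Then \eqref{i1} has a dissipative varifold solution with $\vr \vu \in C([0,T]; L^2)$. Its value $\vu(0)$ is the
projection of $\vu_0$ onto $\cK$ in $L^2(\vr_0 \dx)$. In particular, $\vr\vu(0) = \vm_0$ if $\vu_0 \in \cK$.
\end{Theorem}

\begin{Theorem}[{\bf Isothermal fluids}] \label{T2}
Let $\kappa \geq 0$ and $p_i(\vr) = a_i \vr$, $a_i > 0$. Under \eqref{H1}--\eqref{H4}, problem \eqref{i1} has a
dissipative varifold solution.
\end{Theorem}

\begin{Theorem}[{\bf Incompressible fluids}] \label{T3}
Let $\kappa \geq 0$. Under the incompressible version of \eqref{H1}--\eqref{H4}, there is a dissipative varifold
solution with $\Div \vu = 0$, the test functions in \eqref{d3} being solenoidal.
\end{Theorem}

\begin{Remark} \label{R2}
(a) In \cite{FN}, condition \eqref{H3} is printed without the absolute value, but it is used as a bound on $|\Div \vu|$.

(b) The pressures in \cite[Theorem 3.1]{FN} are printed as increasing functions in $C^1_c(0,\infty)$, which leaves only
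$p_i = 0$. The proof, in \cite[Section 5.2.1]{FN}, rests on two estimates: the variance of the density is bounded by the
defect in $P$, and the defect in $p$ is bounded by that variance. These amount to uniform convexity of $P_i$ and to
$p_i \in C^{1,1}(I)$, and together they imply (A). Thus (A) covers the printed hypothesis and all pressures covered by the
printed proof, for instance every $p_i \in C^2$ with $p_i' > 0$.

The two estimates do not follow from monotonicity and $C^1$ regularity. The first fails for $(\vr-1)^3$, and the second for
$\vr + (\vr-1)_+^{3/2}$. Alternative (B) is an addition that allows all such pressures. If the hypothesis in \cite{FN} is read
as ``$p_i \in C^1(0,\infty)$ increasing'', then the case in which both (A) and (B) fail is not proved here, and
the argument of \cite{FN} does not reach it either.
\end{Remark}

\section{The approximation scheme}
\label{b}

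In this section we assume only \eqref{H1}--\eqref{H4} and that $p_i \in C^1(0,\infty)$ are nondecreasing. We normalize
$P_i \geq 0$ on $I$.

Let $X_N \subset H$ consist of the trigonometric polynomials of degree at most $N$, with the $L^2$ norm. Let $0 < h \leq 1$ and
$t_k = kh$. The velocity will equal some $\vu^k \in X_N$ on $[t_k, t_{k+1}) \cap [0,T]$. If $\Phi_t$ is its flow, we define
\begin{equation} \label{b1}
\chi(t, \Phi_t(x)) = \chi_0(x), \qquad \vr(t, \Phi_t(x)) \det \Grad \Phi_t(x) = \vr_0(x).
\end{equation}
For $\kappa>0$, we let $V(t)$ be the surface measure of $\partial \Phi_t(\Omega_0)$, lifted to $\Td \times S^{d-1}$ by the outer
normal. Then \eqref{d4} holds and $V(t)$ has mass $\| \Grad \chi(t) \|_{\mathcal{M}}$. The total force $\vg(t) \in X_N^*$ is
\[
\langle \vg, \bq \rangle = \langle \vf, \bq \rangle - \intT{ \vr (\vu \cdot \Grad \vu) \cdot \bq } .
\]

Suppose that $\vu$ is known on $[0,t_k)$, so that $\chi$ and $\vr$ are known on $[0,t_k]$. Put
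\[
\| \vv \|_k^2 = \intT{\vr(t_k) |\vv|^2}, \qquad \cF_k(\vv) = \intT{F(\chi(t_k), \Ds \vv)}, \qquad
\vG^k = \int_{t_{k-1}}^{t_k} \vg \dt ,
\]
with $\vG^0 = 0$ and $\vu^{-1} = \vu_0$. We define $\vu^k$ as the minimizer over $X_N$ of
\begin{equation} \label{b2}
J_k(\vv) = \frac12 \| \vv - \vu^{k-1} \|_k^2 + h \cF_k(\vv) - \langle \vG^k, \vv \rangle .
\end{equation}
It exists because $J_k$ is lower semicontinuous, coercive, and finite at $0$. As $\cF_k(\vu^k) < \infty$, we have
$|\Div \vu^k| \leq \Ov d$. Hence $\vr$ takes values in $I$, and the construction continues up to the time $T$.

Changing variables by \eqref{b1}, we see that $\vr \chi$ and $\vr(1-\chi)$ satisfy \eqref{d2}. Moreover, between the nodes,
\begin{equation} \label{b3}
\begin{gathered}
\frac{\D}{\D t} \intT{P(\chi,\vr)} = - \intT{p(\chi,\vr) \Div \vu}, \qquad
\frac{\D}{\D t} \| \Grad \chi \|_{\mathcal{M}} = \langle \delta V, \vu \rangle, \\
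\mbox{so that} \quad \frac{\D U}{\D t} = - \langle \vf, \vu \rangle .
\end{gathered}
\end{equation}
The second identity is the first variation formula for the perimeter of a set moved by a smooth flow. It follows from the change
of variables on the boundary, which also shows that $V(t)$ is weakly-$(*)$ continuous in $t$; see
\cite[Proposition 17.1 and Theorem 17.5]{Maggi}.

\subsection{Energy estimates}

We call $\bp$ \emph{regular} if $\bp \in C^1([0,T]; X_M)$ for some $M$ and $\Ds \bp$ takes values in $\cO$.

\begin{Lemma} \label{L1}
For each $N$ there is $h \leq 1/N$ such that
\begin{equation} \label{b4}
\big[ \cE(\cdot|\bp) \big]_s^\tau + \int_s^\tau \cR(t|\bp) \dt
+ h \sum_{s < t_k \leq \tau} \Big( \cF_k(\vu^k) - \cF_k(\bp(t_k)) \Big) \leq \frac{1 + \| \bp \|_{C^1}}{N}
\end{equation}
for all regular $\bp$ with values in $X_N$ and all $0 \le s \leq \tau \leq T$. The same holds for $s = 0-$, in which case the sum includes $k=0$.
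\end{Lemma}

\begin{proof}
Between the nodes, $\partial_t \vu = 0$. By \eqref{d2} with $\psi = \frac12 |\vu - \bp|^2$ and by \eqref{b3},
\begin{equation} \label{b5}
\frac{\D}{\D t} \cE(t|\bp) + \cR(t|\bp)
= \intT{\vr (\vu \cdot \Grad \vu) \cdot (\vu - \bp)} - \langle \vf, \vu - \bp \rangle
= - \langle \vg, \vu - \bp \rangle .
\end{equation}
At a node, put $\bq = \bp(t_k)$. Since $J_k - \frac12 \| \cdot \|_k^2$ is convex, minimality gives
$J_k(\vu^k) + \frac12 \| \vu^k - \bq \|_k^2 \leq J_k(\bq)$. As $\chi$, $\vr$ and $U$ do not jump, this reads
\begin{equation} \label{b6}
\begin{split}
\big[ \cE(\cdot|\bp) \big]_{t_k-}^{t_k} + h \big( \cF_k(\vu^k) - \cF_k(\bq) \big)
&\leq \langle \vG^k, \vu^k - \bq \rangle - \frac12 \| \vu^k - \vu^{k-1} \|_k^2 \\
&\leq \int_{t_{k-1}}^{t_k} \langle \vg, \vu - \bq \rangle \dt + \frac{1}{2 \vr_*} \| \vG^k \|_{X_N^*}^2 .
\end{split}
\end{equation}
For $k=0$, the last line is to be replaced by $0$.

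Let $C_N$ denote constants depending on $N$ and the data, but not on $h$, $k$, $\bp$. Suppose that
$\cE(t_k|0) \leq B := \cE(0-|0) + 1$. All norms on $X_N$ are equivalent, so $\| \vu^k \|_{C^1} \leq C_N$. By \eqref{b3}, the
perimeter grows at most by a factor $C_N$ during the next step. Hence
\begin{equation} \label{b7}
\| \vu \|_{C^1(\Td)} + \| \vg \|_{X_N^*} \leq C_N \quad \mbox{on } [t_k, t_{k+1}).
\end{equation}
Adding \eqref{b5} and \eqref{b6} for $\bp = 0$, we get $\cE(t_{k+1}|0) \leq \cE(t_k|0) + C_N h^2$. Also
$\cE(0|0) \leq B-1$. By induction, $\cE(t_k|0) \le B$ and \eqref{b7} hold for all $k$, provided $C_N T h \leq 1$.

Now add \eqref{b5} and \eqref{b6} from $s$ to $\tau$. On each complete step, the terms containing $\vg$ and $\vG^k$ cancel up to
$C_N h^2 (1 + \| \partial_t \bp \|_\infty)$. The integrals left over extend over at most two intervals of length at most $h$.
The left side of \eqref{b4} is therefore at most $C_N h (1 + \| \bp \|_{C^1})$, and we take $h$ small.
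\end{proof}

We fix this $h$, attach the index $N$ to the resulting objects, and put $\tilde\chi_N(t) = \chi_N(t_k)$ on $[t_k,t_{k+1})$.
Note that
\begin{equation} \label{b8}
h \sum_{0 \leq t_k \leq \tau} \cF_k(\vu^k) \geq \intQ{F(\tilde\chi_N, \Ds \vu_N)} .
\end{equation}
Take $\bp = 0$ and $s=0-$ in \eqref{b4}. Using \eqref{H2}, \eqref{H3} and Korn's inequality, we obtain
\begin{equation} \label{b9}
\sup_{t} \Big( \| \vu_N(t) \|_{L^2} + \kappa \| \Grad \chi_N(t) \|_{\mathcal{M}} \Big)
+ \| \vu_N \|_{L^\alpha(0,T;W^{1,\alpha})} \leq C, \qquad |\Div \vu_N| \leq \Ov d .
\end{equation}

\subsection{Limit $N \to \infty$}

We pass to subsequences without changing the notation. The partial densities $r_{1,N} = \vr_N \chi_N$ and
$r_{2,N} = \vr_N (1-\chi_N)$ are bounded. By \eqref{d2} and \eqref{b9}, they are weakly equicontinuous in time. Hence there
are weakly continuous $r_i \geq 0$, with $\vr := r_1 + r_2 \in I$, such that
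\begin{equation} \label{b10}
r_{i,N}(s_N) \to r_i(t) \ \mbox{weakly-$(*)$ in } L^\infty(\Td) \quad \mbox{whenever } s_N \to t .
\end{equation}
We may also assume that $p(\chi_N,\vr_N) \to \Ov p$ weakly-$(*)$ in $L^\infty(Q)$, and that $V_N \to V$ weakly-$(*)$ in the dual
of $L^1(0,T; C(\Td \times S^{d-1}))$.

\subsubsection{The velocity}

Let $\bq$ be regular and independent of time. By \eqref{b4} and \eqref{b9}, there is a constant $C_{\bq}$ such that
$e_N(t) = \cE_N(t|\bq) - C_{\bq} t$ satisfies $e_N(\tau) \leq e_N(s) + o(1)$, uniformly for $s \leq \tau$. Thus $e_N$ is
uniformly close to the bounded monotone function $\inf_{s \leq t} e_N(s)$. By Helly's theorem, a subsequence converges for
every $t$, with a monotone limit. By \eqref{H1}, we can apply this to $\bq = 0$ and to small multiples of the elements
of a trigonometric basis of $H$. Since
\[
\cE_N(t|0) - \cE_N(t|\bq) = \intT{\vr_N \vu_N \cdot \bq} - \frac12 \intT{\vr_N |\bq|^2},
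\]
the integrals $\intT{\vr_N \vu_N \cdot \bq}$ converge for every $t$ along a diagonal subsequence, and the limits have bounded
variation. The convergence extends to all $\bq \in H$ by \eqref{b9}. The Riesz theorem, for the scalar product with weight $\vr(t)$, gives a
unique $\vu(t) \in H$, bounded uniformly in $t$, such that
\begin{equation} \label{b11}
\intT{\vr_N(t) \vu_N(t) \cdot \bq} \to \intT{\vr(t) \vu(t) \cdot \bq} \quad \mbox{for all } \bq \in H,\ t \in [0,T].
\end{equation}

By \eqref{b10} and \eqref{b11}, the only possible strong $L^2$ cluster point of $\vu_N(t)$ is $\vu(t)$. Let
$A_N = \{ t : \| \vu_N(t) \|_{W^{1,\alpha}} \leq R \}$. The embedding $W^{1,\alpha} \subset L^2$ is compact because
$\alpha > \frac{2d}{d+2}$, and so
\[
1_{A_N}(t) \| \vu_N(t) - \vu(t) \|_{L^2} \to 0 \quad \mbox{for every } t .
\]
The complement of $A_N$ has measure at most $C R^{-\alpha}$. Dominated convergence on $A_N \cap A_M$ now gives
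$\limsup_{N,M \to \infty} \| \vu_N - \vu_M \|^2_{L^2(Q)} \leq C R^{-\alpha}$ for every $R$. The sequence is therefore Cauchy in
$L^2(Q)$, and its limit is a cluster point for a.a. $t$. We conclude that
\begin{equation} \label{b12}
\vu_N \to \vu \ \mbox{in } L^2(Q) \mbox{ and weakly in } L^\alpha(0,T;W^{1,\alpha}), \qquad |\Div \vu| \leq \Ov d .
\end{equation}

\subsubsection{The phase variable}

By \eqref{b10} and \eqref{b12}, both components of $r = (r_1,r_2)$ satisfy \eqref{d2}. We use the commutator lemma
\cite[Lemma II.1]{DL}: if $\vu \in L^1(0,T; W^{1,1})$ and $r_i$ is a bounded solution of the equation of continuity, then its
spatial mollifications satisfy $\partial_t r_i^\ep + \Div (r_i^\ep \vu) \to 0$ in $L^1(Q)$. By the chain rule,
\begin{equation} \label{b13}
\partial_t b(r) + \Div (b(r) \vu) = \big( b(r) - r \cdot \nabla b(r) \big) \Div \vu
\end{equation}
for every $b$ of class $C^1$ near the convex set $\{ r_1, r_2 \geq 0,\ r_1 + r_2 \in I \}$. This holds in the weak form integrated
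from $0$ to any $\tau$, as $r^\ep(t) \to r(t)$ for every $t$.

The choice $b = |r|^2$ shows that $\| r(t) \|_{L^2}$ is continuous, so that $r \in C([0,T]; L^2)$. For
$b = r_1 r_2/(r_1+r_2)$, the right side of \eqref{b13} vanishes, and so does the initial value. Hence $r_1 r_2 = 0$, which means that
$\chi := r_1/\vr$ takes values in $\{0,1\}$. The choices $b = \chi$ and $b = P(\chi,\vr)$ give \eqref{d1} and
\begin{equation} \label{b14}
\Big[ \intT{P(\chi,\vr)} \Big]_0^\tau = - \intQ{p(\chi,\vr) \Div \vu} .
\end{equation}
Finally, if $s_N \to t$, then by \eqref{b10}
\begin{equation} \label{b15}
\vr_* \| \chi_N(s_N) - \chi(t) \|_{L^1} \leq \intT{ \Big( r_{1,N}(s_N) (1 - \chi(t)) + r_{2,N}(s_N) \chi(t) \Big) } \to 0 .
\end{equation}
In particular, $\chi_N$ and $\tilde\chi_N$ converge to $\chi$ in $L^1(\Td)$ at every time. For $\kappa>0$ it follows that
$\chi(t)$ is bounded in $BV$. The linear identity \eqref{d4} also passes to the limit: integrate it against a function of time,
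with $\bq$ in a countable dense set of smooth fields.

\subsubsection{The inequality}

Only \eqref{d5} remains to be checked. Define the bounded measurable function
\[
\cD(\tau) = \limsup_{N \to \infty} \intT{ \big( P(\chi_N,\vr_N) - P(\chi,\vr) \big)(\tau) } .
\]
By \eqref{b15} we may replace $\chi_N$ by $\chi$ here. Convexity of $P_i$ then shows that $\cD \geq 0$.

\begin{Proposition} \label{P1}
For every $\tau \in [0,T]$ and every admissible $\bp$,
\begin{equation} \label{b16}
\mathcal{I}(\tau|\bp) + \cD(\tau) + \intQ{ \big( \Ov p - p(\chi,\vr) \big) \Div \bp } \leq 0 .
\end{equation}
In particular, $(\chi,\vr,\vu,V)$ is a dissipative varifold solution if $\Ov p = p(\chi,\vr)$.
\end{Proposition}

\begin{proof}
First let $\bp$ be regular, and let $N \to \infty$ in \eqref{b4} with $s = 0-$. By \eqref{b10} and \eqref{b12}, the integral of
$\cR_N$ converges to that of $\cR$, with $\Ov p$ in place of $p(\chi,\vr)$. The functions $F_i(\Ds \bp)$ are continuous on $\Ov Q$, so
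the Riemann sums of $\cF_k(\bp(t_k))$ converge to $\intQ{F(\chi,\Ds \bp)}$.

The perimeter at the time $\tau$ is lower semicontinuous by \eqref{b15}. So is the kinetic part of $\cE$. Indeed, at that time and with
$\vv = \vu(\tau) - \bp(\tau) \in H$, relations \eqref{b10} and \eqref{b11} give
\[
\frac12 \intT{\vr_N |\vu_N - \bp|^2} \geq \intT{ \vr_N \Big( (\vu_N - \bp) \cdot \vv - \frac12 |\vv|^2 \Big) }
\to \frac12 \intT{\vr |\vv|^2} .
\]
For the dissipation we use \eqref{b8}. Since $F_i(0) = 0$,
\[
F(\tilde\chi_N, \Ds \vu_N) = F_1(\tilde\chi_N \Ds \vu_N) + F_2((1-\tilde\chi_N) \Ds \vu_N).
\]
The two arguments converge weakly in $L^\alpha(Q)$ to $\chi \Ds \vu$ and $(1-\chi) \Ds \vu$. By convexity and lower semicontinuity of $F_i$,
\begin{equation} \label{b17}
\liminf_{N \to \infty} \intQ{F(\tilde\chi_N, \Ds \vu_N)} \geq \intQ{F(\chi, \Ds \vu)} .
\end{equation}
Taking the upper limit in the remaining term, which contains $P$, we get \eqref{b16}.

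Now let $\bp$ be admissible and $0 < \lambda < 1$. By continuity, $\Ds \bp$ takes values in the closure of
${\rm Dom}\, F_1 \cap {\rm Dom}\, F_2$. This set is convex and $0 \in \cO$, so $\lambda \Ds \bp$ ranges in a compact subset of $\cO$.
The Fej\'er means of $\lambda \bp$ in $x$ converge in $C^1(\Ov Q)$ and are thus eventually regular. Hence \eqref{b16} holds for
$\lambda \bp$. We let $\lambda \to 1$, using $F_i(\lambda \Ds \bp) \leq F_i(\Ds \bp)$.
\end{proof}

\section{Compressible fluids without surface tension}

We prove Theorem \ref{T1}. Replacing $\vu_0$ by its projection onto $\cK$ in $L^2(\vr_0 \dx)$ does not increase
$\cE(0-|\bp)$, because $\bp(0) \in \cK$ for every admissible $\bp$. A solution for the projected datum is thus a solution for the original
one, and we may assume that $\vu_0 \in \cK$. Let $(\chi,\vr,\vu)$ be the limit constructed in Section \ref{b}, and write $p = p(\chi,\vr)$.

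\subsection{Testing with the velocity}

By \eqref{b16} with $\bp=0$ and by \eqref{H5}, both $F_i(\Ds \vu)$ are integrable. The Gagliardo--Nirenberg inequality gives
$\vu \in L^{\alpha(d+2)/d}(Q)$. The hypothesis on $\alpha$ says exactly that $\alpha(d+2)/d \geq q := 2\alpha/(\alpha-1)$, so
\[
\vu \in Y := L^q(Q) \cap L^\alpha(0,T; W^{1,\alpha}), \qquad \frac2q + \frac1\alpha = 1 .
\]

Choose time independent admissible $\bq_j \to \vu_0$ in $L^2$. Then choose $\ep_j \to 0$ so fast that
$e^{-t/\ep_j} \bq_j \to 0$ in $Y$ and $e^{-t/\ep_j} F_i(\Ds \bq_j) \to 0$ in $L^1(Q)$. Extend $\vu$ by zero outside $Q$. Let
$\vv_j = \omega_j * \vu$, where $\omega_j \geq 0$ are space--time mollifiers concentrating so fast that
$\| \vv_j - \vu \|_{L^2(Q)} \leq \ep_j$. Define $\bp_j \in C^1(\Ov Q)$ by
\[
\bp_j(t) = e^{-t/\ep_j} \bq_j + \frac{1}{\ep_j} \int_0^t e^{-(t-s)/\ep_j} \vv_j(s) \, \D s,
\qquad \mbox{so that} \quad \ep_j \partial_t \bp_j = \vv_j - \bp_j .
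\]
The exponential kernels form an approximate identity, whence $\bp_j \to \vu$ in $Y$. The weights in the formula add up to one.
By Jensen's inequality,
\[
F_i(\Ds \bp_j) \leq e^{-t/\ep_j} F_i(\Ds \bq_j)
+ \frac{1}{\ep_j} \int_0^t e^{-(t-s)/\ep_j} \big( \omega_j * F_i(\Ds \vu) \big)(s) \, \D s ,
\]
and the right side tends to $F_i(\Ds \vu)$ in $L^1(Q)$. In particular, $\bp_j$ is admissible.

We insert $\bp_j$ in \eqref{b16}. All error terms below are uniform in $\tau$. The initial kinetic term tends to zero, and the
dissipation terms are bounded below by $o(1)$. The time derivative has the right sign up to a small error:
\[
(\vu - \bp_j) \cdot \partial_t \bp_j = (\vu - \vv_j) \cdot \partial_t \bp_j + \ep_j |\partial_t \bp_j|^2
\geq - \frac{|\vu - \vv_j|^2}{4 \ep_j},
\]
and the right side tends to zero in $L^1(Q)$. The convective term is at most
\[
\vr^* \| \vu - \bp_j \|_{L^q(Q)} \| \vu \|_{L^q(Q)} \| \Grad \bp_j \|_{L^\alpha(Q)} \to 0
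\]
in absolute value. Finally, $\intQ{p \,\Div \bp_j}$ cancels $[U]_0^\tau$ in the limit, by \eqref{b14}. We arrive at
\begin{equation} \label{c1}
\frac{\vr_*}{2} \| (\vu - \bp_j)(\tau) \|_{L^2}^2 + \cD(\tau) + \intQ{ (\Ov p - p) \Div \vu } \leq o(1)
\quad \mbox{as } j \to \infty,
\end{equation}
uniformly for $\tau \in [0,T]$.

\subsection{Identification of the pressure}

\paragraph{Case (A).} Let $\sigma$ be the sign of $p - \Ov p$. The integrand $\Lambda P(\chi,\cdot) + \sigma p(\chi,\cdot)$ is
convex on $I$. Its weak lower semicontinuity along $\vr_N$, together with \eqref{b15} and Fatou's lemma, gives
\[
\intQ{|\Ov p - p|} \leq \Lambda \liminf_{N \to \infty} \intQ{ \big( P(\chi_N,\vr_N) - P(\chi,\vr) \big) }
\leq \Lambda \int_0^\tau \cD \dt .
\]
By \eqref{c1}, $\cD(\tau) \leq \Ov d \Lambda \int_0^\tau \cD \dt$. Gronwall's lemma yields $\cD = 0$, and therefore $\Ov p = p$.

\paragraph{Case (B).} Write $\theta_N = \Div \vu_N$, $\theta = \Div \vu$ and $p_N = p(\chi_N,\vr_N)$. Inequality \eqref{b17} also holds for
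the convex functions $F_i - \nu \tr^2$, which are bounded below and vanish at $0$. Hence \eqref{b16} and \eqref{c1} remain true if
$\nu \| \theta_N - \theta \|^2_{L^2(Q_\tau)}$ is added under the upper limit defining $\cD(\tau)$. Expressing the integrals of $P$ by
\eqref{b3} and \eqref{b14}, we deduce from \eqref{c1} that
\[
\limsup_{N \to \infty} \Big( \nu \| \theta_N - \theta \|^2_{L^2(Q_\tau)} - \intQ{ (p_N - p)(\theta_N - \theta) } \Big) \leq 0 .
\]
As $p_i$ are Lipschitz on $I$, it follows that $\| \theta_N - \theta \|_{L^2(Q_\tau)} \leq C \| \vr_N - \vr \|_{L^2(Q_\tau)} + o(1)$.
Next, \eqref{b3} and \eqref{b14} hold equally for the pair $\vr \log \vr$, $\vr$ in place of $P$, $p$. They give
\[
\intT{ (\vr_N \log \vr_N - \vr \log \vr)(\tau) } = - \intQ{ (\vr_N - \vr)(\theta_N - \theta) } + o(1).
\]
The function $\vr \log \vr$ is uniformly convex on $I$. Thus $y(\tau) = \limsup_N \| (\vr_N - \vr)(\tau) \|^2_{L^2}$ satisfies
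$y(\tau) \leq C \int_0^\tau y \dt$. Consequently $y = 0$ and $\Ov p = p$.

\medskip

In both cases, Proposition \ref{P1} shows that we have a solution. Moreover, \eqref{c1} now says that
$\bp_j(\tau) \to \vu(\tau)$ in $L^2$, uniformly in $\tau$. Hence $\vu \in C([0,T]; L^2)$ and $\vu(0) = \vu_0$. Since $\vr$ is bounded and
continuous in $L^1$, also $\vr \vu \in C([0,T]; L^2)$. Theorem \ref{T1} follows. \qed

\section{Fluids with surface tension}

In Theorem \ref{T2}, the pressure $p(\chi_N,\vr_N) = a_1 r_{1,N} + a_2 r_{2,N}$ is linear in the partial densities, so
$\Ov p = p(\chi,\vr)$ by \eqref{b10}. In Theorem \ref{T3}, the pressure term is absent and $\vu(t) \in H$ is solenoidal.
Both theorems are therefore contained in Proposition \ref{P1}. \qed

\end{document}
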